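\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the $L^2$ Convergence Rates\\
for Elliptic Homogenization in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $L^2$ and radial maximal function estimates of Kenig, Lin and Shen for the homogenization error of periodic elliptic systems in Lipschitz domains, with Dirichlet or Neumann conditions. The only estimate used for the oscillating boundary value problem is the energy estimate. A supplementary argument removes the logarithmic factors from their theorems.
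\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and let $u_\e$ solve $\cL_\e(u_\e)=F$ in $\Omega$ with Dirichlet or Neumann data, where $\cL_\e=-\dv\big(A(x/\e)\nabla\big)$ and $A$ is periodic. As $\e\to0$, $u_\e$ tends to the solution $u_0$ of the same problem for the homogenized operator $\cL_0=-\dv(\hat A\nabla)$. Kenig, Lin and Shen \cite{KLS} showed that the error is of order $\e$, up to a logarithm, both in $L^2(\Omega)$ and in the sense of a radial maximal function. The aim of this paper is to prove their two main theorems without any uniform regularity theory for $\cL_\e$.

The hypotheses are those of \cite{KLS}. The matrix $A=(a_{ij}^{\alpha\beta})$, $1\le i,j\le d$, $1\le\alpha,\beta\le m$, is real, $\mathbb Z^d$-periodic and symmetric ($a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}$), and
\begin{equation}\label{hyp}
\mu|\xi|^2\le A(y)\xi\cdot\xi\le\mu^{-1}|\xi|^2,\qquad |A(x)-A(y)|\le\tau|x-y|^\lambda
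\end{equation}
for $x,y\in\R^d$ and $\xi\in\R^{m\times d}$, where $\mu>0$, $\tau\ge0$ and $0<\lambda<1$. The error is measured in the norm
$$
\cN(u)=\|u\|_{L^2(\Omega)}+\|\cM(u)\|_{L^2(\partial\Omega)},
$$
where $\cM$ is the radial maximal operator, recalled in Section 2. For $u\in H^1(\Omega)$ this norm also dominates $\|u\|_{L^2(\partial\Omega)}$.

\begin{thm}[Dirichlet condition]\label{thm-D}
Let $F\in L^2(\Omega)$ and $f\in H^1(\partial\Omega)$. For $\e\ge0$ let $u_\e\in H^1(\Omega)$ solve $\cL_\e(u_\e)=F$ in $\Omega$, $u_\e=f$ on $\partial\Omega$. Then for $0<\e<1/2$,
\begin{equation}\label{main-1}
\cN(u_\e-u_0)\le C\e\,\|u_0\|_{H^2(\Omega)}
\end{equation}
whenever $u_0\in H^2(\Omega)$, and in all cases
\begin{equation}\label{main-2}
\cN(u_\e-u_0)\le C\e\,|\ln\e|^{1/2}\big\{\|F\|_{L^2(\Omega)}+\|f\|_{H^1(\partial\Omega)}\big\}.
\end{equation}
\end{thm}

\begin{thm}[Neumann condition]\label{thm-N}
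Let $F\in L^2(\Omega)$ and $g\in L^2(\partial\Omega)$ satisfy $\int_\Omega F+\int_{\partial\Omega}g=0$. For $\e\ge0$ let $u_\e\in H^1(\Omega)$ solve $\cL_\e(u_\e)=F$ in $\Omega$, with conormal derivative $\partial u_\e/\partial\nu_\e=g$ on $\partial\Omega$ and $\int_\Omega u_\e=0$. Then for $0<\e<1/2$, \eqref{main-1} holds whenever $u_0\in H^2(\Omega)$, and in all cases
\begin{equation}\label{main-3}
\cN(u_\e-u_0)\le C\e\,|\ln\e|^{1/2}\big\{\|F\|_{L^2(\Omega)}+\|g\|_{L^2(\partial\Omega)}\big\}.
\end{equation}
\end{thm}

These statements contain \cite[Theorems 1.1 and 1.2]{KLS}, where the power of $|\ln\e|$ is any number above $1/2$ for the $L^2$ norms and any number above $3/2$ for the maximal function. Their proof occupies Sections 2--5. It is left open in \cite{KLS} whether a logarithm is needed. Section 6, on which the preceding sections do not depend, shows that it is not.

\begin{thm}\label{thm-sharp}
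Estimates \eqref{main-2} and \eqref{main-3} hold without the factor $|\ln\e|^{1/2}$.
\end{thm}

Let us review the earlier proofs before describing this one. The argument of \cite{KLS} rests on the uniform solvability of the $L^2$ Dirichlet and Neumann problems for $\cL_\e$, due to Kenig and Shen \cite{KS1,KS2}. It also uses the Lipschitz estimates and fundamental solution asymptotics of Avellaneda and Lin \cite{AL1,AL2}, an auxiliary problem in a larger domain, and two-weight inequalities for singular integrals.

A second line of work uses duality and smoothing, and allows measurable coefficients. It was developed in smooth domains by Griso \cite{Griso} and Suslina \cite{Su1,Su2}. In Lipschitz domains, Shen \cite{Shen} derived boundary layer (Rellich) estimates for $\cL_\e$ from the theory of $\cL_0$, and with them the $L^2(\Omega)$ part of \eqref{main-1}. Xu \cite{Xu} added weighted estimates and obtained the rate $\e|\ln\e|$ in $L^2(\Omega)$ for general data. These two papers are the closest to the present one, but their theorems do not bound $\cM(u_\e-u_0)$. For scalar equations, Shen and Zhuge \cite{SZ} have recently proved large-scale nontangential estimates for $\cL_\e$ by means of harmonic measure.

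Our proof is built on one inequality: if $r\ge\e$ and $\cL_\e(z)=0$ at distance greater than $r$ from $\partial\Omega$, then
\begin{equation}\label{key}
\cN(z)\le C\big\{\|z\|_{L^2(\partial\Omega)}+r^{1/2}\|\nabla z\|_{L^2(\Omega)}\big\}.
\end{equation}
To prove it, we apply the two-scale expansion to a test function instead of a solution. An orthogonal projection then places $z$ within $C\e\|\nabla z\|_{L^2(\Omega)}$, in $L^2$, of a solution for $\cL_0$. This is close enough to transfer \eqref{key} from $\cL_0$ to $\cL_\e$, maximal function included. The theorems follow by cutting the residual of the usual expansion of $u_\e$ into dyadic boundary layers and applying \eqref{key} once for each layer.

Several ideas are borrowed. Lemma \ref{lem-cell} is the standard flux corrector computation \cite{JKO,KLS}. Oscillating test functions are due to Murat and Tartar \cite{MT}, and the identity they give here is a form of the one for the homogenization commutator \cite{DGO}. Comparing a mollified solution with the homogenized equation is a familiar coarse-graining idea (see \cite{AK}). The strategy of asking for boundary regularity only of $\cL_0$ is that of \cite{Shen}. In fact the $L^2(\Omega)$ and $L^2(\partial\Omega)$ parts of Lemmas \ref{lem-D} and \ref{lem-N} are dual to the Rellich estimates proved there.

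Repeated indices are summed, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. As in \cite{KLS} we normalize $\operatorname{diam}(\Omega)=1$. Constants $C,c>0$ depend only on $d,m,\mu,\lambda,\tau$ and the Lipschitz character of $\Omega$. We write
$$
\delta(x)=\dist(x,\partial\Omega),\qquad \Sigma_r=\{x\in\Omega:\delta(x)\le r\},\qquad P^\e(x)=P(x/\e).
$$

\section{Estimates for constant coefficients}

The constant matrix $\hat A$ is symmetric and satisfies the ellipticity bounds in \eqref{hyp} \cite{BLP,JKO}. For a function $u$ in a bounded Lipschitz domain $D$, let $(u)^*(Q)$ be the supremum of $|u|$ over the cone $\{x\in D:|x-Q|<C_0\dist(x,\partial D)\}$, with $C_0$ fixed and large. When $\operatorname{diam}(D)\approx1$, one has $\|u\|_{L^2(D)}\le C\|(u)^*\|_{L^2(\partial D)}$.

The following classical theorem involves no homogenization. It is the only boundary regularity result used for Theorems \ref{thm-D} and \ref{thm-N}.

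\begin{thm}\label{thm-const}
Let $D$ be a Lipschitz domain with $\operatorname{diam}(D)\approx1$, and let $\cL_0(u)=0$ in $D$. Then
\begin{equation}\label{square}
\int_D|\nabla u|^2\dist(x,\partial D)\,dx\le C\|(u)^*\|^2_{L^2(\partial D)}.
\end{equation}
If moreover $u\in H^1(D)$, then
\begin{gather}
\|(u)^*\|_{L^2(\partial D)}\le C\|u\|_{L^2(\partial D)},\label{const-D}\\
\|(\nabla u)^*\|_{L^2(\partial D)}\le C\min\big\{\|u\|_{H^1(\partial D)},\ \|\partial u/\partial\nu_0\|_{L^2(\partial D)}\big\}.\label{const-RN}
\end{gather}
Here $C$ depends on $d,m,\mu$ and the Lipschitz character of $D$.
\end{thm}

See \cite{DKPV} for \eqref{square}, and \cite{DKV,Fabes,Gao} for \eqref{const-D}--\eqref{const-RN}. An account that includes $d=2$ is in \cite[Chapter 7]{Shen-book}.\footnote{Some sources take $\partial D$ connected, which is no restriction. Estimate \eqref{square} is local. Cutting $u$ off to boundary cylinders creates a right-hand side bounded in $L^2$ by $\|u\|_{H^1(D)}$ and in $H^{-1}$ by $\|u\|_{L^2(D)}$. The first bound gives \eqref{const-RN}, and hence $\|u\|_{L^2(D)}\le C\|u\|_{L^2(\partial D)}$ by duality. The second then gives \eqref{const-D}.}

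\medskip
\noindent{\it The radial maximal operator.}
We use the definition of \cite{KLS}, with the sign of $t$ reversed. Fix a continuous decreasing family of domains $\Omega_t$, $0\le t<c_0$, of uniform Lipschitz character, with $\Omega_0=\Omega$; thus the surfaces $\partial\Omega_s$, $0<s\le t$, fill $\Omega\setminus\Omega_t$. The family comes with homeomorphisms $\Lambda_t:\partial\Omega\to\partial\Omega_t$ such that $\Lambda_0$ is the identity,
$$
|\Lambda_t(Q)-\Lambda_s(Q')|\approx|t-s|+|Q-Q'|,
$$
and $\Lambda_s(Q)$ lies in the cone of $\Omega_t$ at $\Lambda_t(Q)$ for $s>t$. Then
$$
\cM(u)(Q)=\sup_{0<t<c_0}|u(\Lambda_t(Q))|.
$$
The supremum is understood as an essential one. For $u\in H^1(\Omega)$ this amounts to choosing the representative that is absolutely continuous on almost every curve $t\mapsto\Lambda_t(Q)$. Clearly $\cN(u)\le C\|(u)^*\|_{L^2(\partial\Omega)}$.

In the coordinates $(Q,t)$ we have $dx\approx d\sigma\,dt$ and $\delta\approx t$. Also, $\delta\ge ct$ in $\Omega_t$. Hence
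\begin{equation}\label{layer}
\|u\|_{L^2(\Sigma_r)}\le Cr^{1/2}\cN(u)\qquad\text{for } r>0.
\end{equation}
Applying $\sup|w|^2\le c_0^{-1}\int_0^{c_0}|w|^2+2\int_0^{c_0}|w||w'|$ along each curve, we find that for $u\in H^1(\Omega)$ and $0<r\le1$,
\begin{equation}\label{trace}
\|u\|_{L^2(\partial\Omega)}\le\cN(u)\le C\big\{r^{-1/2}\|u\|+r^{1/2}\|\nabla u\|\big\}.
\end{equation}

\begin{lemma}\label{lem-u0}
Let $u_0$ be as in Theorem \ref{thm-D} or \ref{thm-N}, and suppose that the sum in braces in \eqref{main-2} or \eqref{main-3} equals $1$. Then $u_0=p+q$, where $\cL_0(q)=0$ and $\|p\|_{H^2(\Omega)}+\|(\nabla q)^*\|_{L^2(\partial\Omega)}\le C$. Consequently,
\begin{equation}\label{u0}
\cN(\nabla u_0)+\|\delta^{1/2}\nabla^2u_0\|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Extend $F$ by zero and solve $\cL_0(p)=F$, with zero boundary values, in a ball of radius $2$ containing $\overline\Omega$. Then $\|p\|_{H^2}\le C$, so the traces of $p$ and $\nabla p$ are bounded in $L^2(\partial\Omega)$. Now apply \eqref{const-RN} to $q=u_0-p$. Estimate \eqref{u0} follows from \eqref{trace} for $\nabla p$ and \eqref{square} for $\nabla q$.
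\end{proof}

\begin{lemma}\label{lem-const}
Let $r>0$, $z\in C^1(\overline\Omega)$ and $\cL_0(z)=0$ in $\Omega\setminus\Sigma_r$. Then \eqref{key} holds.
\end{lemma}

\begin{proof}
If $r\ge c$, use \eqref{trace} and the Poincar\'e inequality. Otherwise choose $t=Cr<c_0$ so that $\delta>r$ on $\overline{\Omega_t}$. For $0\le s\le t$,
$$
|z(\Lambda_s(Q))|\le b(Q):=|z(Q)|+C\int_0^t|\nabla z(\Lambda_{s'}(Q))|\,ds'.
$$
By the Cauchy inequality, $\|b\|_{L^2(\partial\Omega)}$ is bounded by the right-hand side of \eqref{key}. This controls the contribution of $\Omega\setminus\Omega_t$ to $\cN(z)$, and also $\|z\|_{L^2(\partial\Omega_t)}$. The contribution of $\Omega_t$ is then controlled by \eqref{const-D} with $D=\Omega_t$.
\end{proof}

\section{Homogenization of test functions}

Put $a_\e(u,\varphi)=\int_\Omega A^\e\nabla u\cdot\nabla\varphi$ and $a_0(u,\varphi)=\int_\Omega\hat A\nabla u\cdot\nabla\varphi$. Both forms are symmetric. Call $\omega=(\omega_{ki}^\alpha)$ skew if $\omega_{ki}=-\omega_{ik}$, and write $(\dv\omega)_i=\partial_k\omega_{ki}$. Since $\partial_i\partial_k\omega_{ki}=0$, approximation of $\omega$ by test functions gives
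\begin{equation}\label{skew}
\int_\Omega\dv\omega\cdot\nabla\varphi=0\qquad\text{for skew }\omega\in H^1_0(\Omega)\text{ and all }\varphi\in H^1(\Omega).
\end{equation}
Only the case $P=A$ of the next lemma is needed before Section 6.

\begin{lemma}\label{lem-cell}
Let $P(y):\R^n\to\R^{m\times d}$ be a periodic $C^\lambda$ matrix. There are a constant matrix $\hat P$ and periodic matrices $\theta\in C^{1,\lambda}$, $P_1\in C^\lambda$, with norms at most $C\|P\|_{C^\lambda}$, such that
\begin{equation}\label{cell}
\int_\Omega(P^\e-\hat P)\Phi\cdot\nabla\varphi+a_\e(\e\theta^\e\Phi,\varphi)=\e\int_\Omega P_1^\e\nabla\Phi\cdot\nabla\varphi
\end{equation}
for all $\Phi\in H^1_0(\Omega;\R^n)$ and $\varphi\in H^1(\Omega;\R^m)$.
\end{lemma}

\begin{proof}
Treating each column separately, we may take $n=1$. Let $\theta$ be the periodic solution with mean zero of $\dv(P+A\nabla\theta)=0$, and let $\hat P$ be the mean of $P+A\nabla\theta$. The field $X=P+A\nabla\theta-\hat P$ has zero mean and zero divergence. Thus $X=\dv\Psi$, where $\Psi_{ki}=\Delta^{-1}(\partial_kX_i-\partial_iX_k)$ is periodic and skew. Schauder estimates on the torus give $\theta,\Psi\in C^{1,\lambda}$. By the product rule,
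$$
(P^\e-\hat P)\Phi+A^\e\nabla(\e\theta^\e\Phi)=\dv(\e\Psi^\e\Phi)+\e P_1^\e\nabla\Phi,
$$
where $(P_1)_{ik}^\alpha=a_{ik}^{\alpha\beta}\theta^\beta-\Psi_{ki}^\alpha$. Now use \eqref{skew}.
\end{proof}

For $P=A$, $\theta$ is by definition the matrix of correctors $\chi$, and $\hat P$ is the homogenized matrix $\hat A$. In this case we write $B$ for $P_1$. Then \eqref{cell} says that for $u,\varphi\in H^1(\Omega)$ and $\Phi\in H_0^1(\Omega)$,
\begin{equation}\label{identity}
\begin{gathered}
a_\e(u+\e\chi^\e\Phi,\varphi)-a_0(u,\varphi)=\int_\Omega h\cdot\nabla\varphi,\\
h=(A^\e-\hat A)(\nabla u-\Phi)+\e B^\e\nabla\Phi.
\end{gathered}
\end{equation}
Fix cut-off functions $\eta_r\in C_0^\infty(\Omega)$ that vanish on $\Sigma_r$, equal $1$ on $\Omega\setminus\Sigma_{2r}$, and satisfy $|\nabla^j\eta_r|\le Cr^{-j}$ for $j=0,1,2$. If $u\in H^1(\Omega)\cap H^2_{\rm loc}(\Omega)$, $r\ge\e$ and $\Phi=\eta_r\nabla u$, then
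\begin{equation}\label{residual}
|h|\le C|\nabla u|\,\mathbf 1_{\Sigma_{2r}}+C\e|\nabla^2u|\,\mathbf 1_{\Omega\setminus\Sigma_r}.
\end{equation}

We come to the main step.

\begin{lemma}\label{lem-key}
Let $r\ge\e$, $z\in H^1(\Omega)$ and $\cL_\e(z)=0$ in $\Omega\setminus\Sigma_r$. Then \eqref{key} holds.
\end{lemma}

\begin{proof}
If $\phi\in C_0^\infty(\Omega\setminus\Sigma_r)$, then $a_\e(\phi+\e\chi^\e\nabla\phi,z)=0$. Take $u=\phi$, $\Phi=\nabla\phi$ and $\varphi=z$ in \eqref{identity}. Since $\|\nabla^2\phi\|\le C\|\cL_0(\phi)\|$ by Plancherel's theorem, we obtain
$$
\Big|\int_\Omega z\cdot\cL_0(\phi)\Big|=\e\,\Big|\int_\Omega B^\e\nabla^2\phi\cdot\nabla z\Big|\le C\e\|\nabla z\|\,\|\cL_0(\phi)\|.
$$
Let $R$ be the orthogonal projection of $z$ onto the closure in $L^2(\Omega)$ of the space of all such functions $\cL_0(\phi)$. Then $\|R\|\le C\e\|\nabla z\|$, and $\cL_0(z-R)=0$ in $\Omega\setminus\Sigma_r$ in the sense of distributions.

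Extend $R$ by zero, and extend $z$ to $\R^d$ so that $\|\nabla z\|_{L^2(\R^d)}\le C\|\nabla z\|$. Let $U=\rho_\e*(z-R)$, where $\rho_\e$ is a standard mollifier supported in $B(0,\e)$. Then $U$ is smooth on $\R^d$ and $\cL_0(U)=0$ in $\Omega\setminus\Sigma_{2r}$. From $z-U=(z-\rho_\e*z)+\rho_\e*R$ we get
$$
\|z-U\|\le C\e\|\nabla z\|,\qquad\|\nabla(z-U)\|\le C\|\nabla z\|.
$$
Hence, by \eqref{trace} with $r=\e$,
$$
\|z-U\|_{L^2(\partial\Omega)}\le\cN(z-U)\le C\e^{1/2}\|\nabla z\|.
$$
Lemma \ref{lem-const} gives \eqref{key} for $U$. As $\e\le r$, the last two displays transfer it to $z$.
\end{proof}

\section{Dirichlet boundary condition}

Let $V=H^1_0(\Omega)$. For $h\in L^2(\Omega;\R^{m\times d})$ define $S_\e h\in V$ by
\begin{equation}\label{S}
a_\e(S_\e h,\varphi)=\int_\Omega h\cdot\nabla\varphi\qquad\text{for all }\varphi\in V.
\end{equation}
The energy estimate reads $\|\nabla S_\e h\|\le C\|h\|$.

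\begin{lemma}\label{lem-D}
If $r\ge\e$ and $h$ vanishes outside $\Sigma_r$, then $\cN(S_\e h)\le Cr^{1/2}\|h\|$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-key} to $z=S_\e h$, whose trace is zero.
\end{proof}

Let $r_k=2^k\e$ and choose $L$ with $1\le r_L<2$, so that $L\le C|\ln\e|$. The layers $E_0=\Sigma_\e$ and $E_k=\Sigma_{r_k}\setminus\Sigma_{r_{k-1}}$, $1\le k\le L$, partition $\Omega$. By linearity, Lemma \ref{lem-D} gives
\begin{equation}\label{dyadic}
\cN(S_\e h)\le C\sum_{k=0}^L r_k^{1/2}\|h\|_{L^2(E_k)}\qquad\text{for every } h\in L^2(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-D}]
We have $u_\e-u_0\in V$ and $a_\e(u_\e,\varphi)=a_0(u_0,\varphi)$ for $\varphi\in V$. Let $\psi=\e\chi^\e\eta_\e\nabla u_0$. By \eqref{identity},
\begin{equation}\label{error}
u_0+\psi-u_\e=S_\e h,
\end{equation}
where $h$ satisfies \eqref{residual} with $u=u_0$ and $r=\e$. Since $\chi$ is bounded, $\cN(\psi)\le C\e\,\cN(\nabla u_0)$. The first term in \eqref{residual} lives on $E_0\cup E_1$, and by \eqref{layer} it contributes at most $C\e\,\cN(\nabla u_0)$ to the sum in \eqref{dyadic}. Therefore
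\begin{equation}\label{final}
\cN(u_\e-u_0)\le C\e\Big\{\cN(\nabla u_0)+\sum_{k=1}^L r_k^{1/2}\|\nabla^2u_0\|_{L^2(E_k)}\Big\}.
\end{equation}
If $u_0\in H^2(\Omega)$, this gives \eqref{main-1}, by \eqref{trace} and the bound $\sum_{k\le L} r_k^{1/2}\le C$. In general, $r_k\le2\delta$ on $E_k$ for $k\ge1$. By the Cauchy inequality, the sum in \eqref{final} is at most $(2L)^{1/2}\|\delta^{1/2}\nabla^2u_0\|$. Now \eqref{main-2} follows from \eqref{u0}.
\end{proof}

\section{Neumann boundary condition}

Now let $V=\{\varphi\in H^1(\Omega):\int_\Omega\varphi=0\}$ and define $S_\e h\in V$ by \eqref{S}. That identity then holds for every $\varphi\in H^1(\Omega)$. Note that subtracting from a function its mean over $\Omega$ increases $\cN$ by at most a constant factor.

\begin{lemma}\label{lem-N}
Lemma \ref{lem-D} holds for this choice of $V$.
\end{lemma}

\begin{proof}
Let $z$ be $S_\e h$ minus its mean over $\partial\Omega$, and let $J=\|z\|_{L^2(\partial\Omega)}$. Then $\cN(S_\e h)\le C\cN(z)$ and $\|\nabla z\|\le C\|h\|$. By Lemma \ref{lem-key} it suffices to prove that $J\le Cr^{1/2}\|h\|$.

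Solve $\cL_0(v)=0$ in $\Omega$ with $\partial v/\partial\nu_0=z$ on $\partial\Omega$. Lemma \ref{lem-u0} gives $\cN(\nabla v)+\|\delta^{1/2}\nabla^2v\|\le CJ$. Let $\widetilde h$ be the field in \eqref{identity} for $u=v$ and $\Phi=\eta_r\nabla v$. By \eqref{residual}, \eqref{layer} and $\e\le r$,
$$
\|\nabla v\|_{L^2(\Sigma_{2r})}+\|\widetilde h\|\le Cr^{1/2}J.
$$
We now use \eqref{identity}, then \eqref{S} and the fact that $\Phi=0$ on $\Sigma_r$:
\begin{align*}
J^2=a_0(v,z)&=a_\e(v+\e\chi^\e\Phi,z)-\int_\Omega\widetilde h\cdot\nabla z\\
&=\int_{\Sigma_r}h\cdot\nabla v-\int_\Omega\widetilde h\cdot\nabla z\le Cr^{1/2}J\,\|h\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-N}]
Lemma \ref{lem-N} gives \eqref{dyadic}. Again $u_\e-u_0\in V$ and $a_\e(u_\e,\varphi)=a_0(u_0,\varphi)$ for $\varphi\in V$, so \eqref{error} holds once $\psi$ is replaced by $\psi$ minus its mean over $\Omega$. This yields \eqref{final}, from which \eqref{main-1} and \eqref{main-3} follow as before.
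\end{proof}

\section{Removal of the logarithmic factor}

The logarithm in \eqref{main-2} and \eqref{main-3} comes from the term $\e B^\e\nabla^2u_0$ in the residual. We absorb this term by carrying the classical expansion \cite{BLP} one step further. Its oscillating part is handled by Lemma \ref{lem-cell}. Its mean part requires a cancellation similar to the one in Dahlberg's bilinear estimate \cite{Dahlberg}.

We use the theorem of Coifman, McIntosh and Meyer \cite{CMM} in the following standard form (see e.g.\ \cite[Section 3]{HMT}). If $K$ is odd, homogeneous of degree $1-d$ and smooth in $\R^d\setminus\{0\}$, then
\begin{equation}\label{cmm}
\big\|\big(K*(g\,d\sigma)\big)^*\big\|_{L^2(\partial\Omega)}\le C\|g\|_{L^2(\partial\Omega)},
\end{equation}
where $C$ depends on the Lipschitz character of $\Omega$ and on finitely many derivatives of $K$ on the unit sphere. Below, $\hat B$ is the constant matrix that Lemma \ref{lem-cell} associates with $P=B$.

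\begin{lemma}\label{lem-hodge}
Suppose that $\cL_0(q)=0$ in $\Omega$ and $\|(\nabla q)^*\|_{L^2(\partial\Omega)}\le1$. There are $v,\omega\in C^\infty(\Omega)$, with $\omega$ skew, such that $\hat B\nabla^2q=\hat A\nabla v+\dv\omega$ in $\Omega$ and
$$
\cN(H)\le C,\qquad\text{where }\ H=|\omega|+\sum_{j=0}^2\delta^j\big(|\nabla^{j+1}q|+|\nabla^jv|\big).
$$
\end{lemma}

\begin{proof}
Let $G=\mathbf 1_\Omega\nabla q\in L^2(\R^d)$. Each component of the distributions $\dv(\hat AG)$ and $\partial_jG_k-\partial_kG_j$ has the form $\dv Y$, where $|Y|\le C|G|$ and $\dv Y=0$ in $\Omega$. For $\varphi\in C_0^\infty(\R^d)$, \eqref{layer} gives
\begin{align*}
\Big|\int_\Omega Y\cdot\nabla\varphi\Big|&=\lim_{r\to0}\Big|\int_\Omega\varphi\,Y\cdot\nabla\eta_r\Big|\\
&\le C\limsup_{r\to0}r^{-1/2}\|\varphi\|_{L^2(\Sigma_{2r})}\le C\|\varphi\|_{L^2(\partial\Omega)}.
\end{align*}
So these distributions together form a vector measure $g\,d\sigma$ with $\|g\|_{L^2(\partial\Omega)}\le C$. Since
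$$
\cL_0(G_k)=-\partial_k\dv(\hat AG)-\hat a_{ij}\partial_i(\partial_jG_k-\partial_kG_j),
$$
$G$ is obtained from $g\,d\sigma$ by a Fourier multiplier that is odd, homogeneous of degree $-1$ and smooth off the origin.

Let $T$ be a multiplier that is even, homogeneous of degree $0$ and smooth off the origin. The product of the two symbols is again odd of degree $-1$, and it is locally integrable because $d\ge2$. Hence $TG=K*(g\,d\sigma)$ with a kernel $K$ as in \eqref{cmm}. For $j=1,2$ we have $|\nabla^jK(x)|\le C|x|^{1-d-j}$, so $(\delta^j\nabla^jTG)^*$ is bounded by a multiple of the Hardy--Littlewood maximal function of $g$. Thus
\begin{equation}\label{TG}
\cN(\delta^j\nabla^jTG)\le C\qquad\text{for } j=0,1,2.
\end{equation}
Now define, by the Fourier transform on $\R^d$,
$$
v=-\cL_0^{-1}\dv(\hat B\nabla G),\qquad X=\hat B\nabla G-\hat A\nabla v,\qquad\omega_{ki}=\Delta^{-1}(\partial_kX_i-\partial_iX_k).
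$$
Then $\dv X=0$, and so $X=\dv\omega$. Each of $G$, $v$ and $\omega$ has the form $TG$, so \eqref{TG} gives $\cN(H)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Split $u_0=p+q$ as in Lemma \ref{lem-u0}, adjusting both terms to have mean zero in the Neumann case. By linearity, \eqref{main-1} disposes of $p$. We may therefore assume that $u_0=q$, with $q$ as in Lemma \ref{lem-hodge}. For either boundary condition, with the corresponding $S_\e$,
$$
u_0-u_\e=S_\e\big((A^\e-\hat A)\nabla q\big).
$$
Write $h\equiv h'$ if $\cN(S_\e(h-h'))\le C\e$. We use three rules.
\begin{enumerate}
\item[(i)] $h\equiv0$ if $|h|\le C\min\{1,\e^2/\delta^2\}H$. Indeed, by \eqref{dyadic} and \eqref{layer}, $\cN(S_\e h)\le C\sum_{k\ge0}\e^2/r_k\le C\e$.
\item[(ii)] $A^\e\nabla\psi\equiv0$ if $\psi\in H_0^1(\Omega)$ and $|\psi|\le C\e H$. Indeed, $S_\e(A^\e\nabla\psi)$ equals $\psi$ in the Dirichlet case, and $\psi$ minus its mean in the Neumann case.
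\item[(iii)] For $P=A$ or $P=B$, we have $P^\e\Phi\equiv\hat P\Phi$ if $\Phi\in C_0^\infty(\Omega)$ vanishes on $\Sigma_\e$ and $|\Phi|+\delta|\nabla\Phi|\le C\e H/\delta$. This follows from \eqref{cell}, since (ii) applies to $\e\theta^\e\Phi$ and (i) applies to $\e P_1^\e\nabla\Phi$.
\end{enumerate}
Let $\eta=\eta_\e$. Since $|\nabla^j\eta|\le C\delta^{-j}$, rule (iii) applies to $\Phi=\e\eta\nabla^2q$ and to $\Phi=\nabla(\e\eta v)$. Hence
\begin{align*}
(A^\e-\hat A)\nabla q&\equiv(A^\e-\hat A)\eta\nabla q&&\text{by (i)}\\
&\equiv\e B^\e\nabla(\eta\nabla q)&&\text{by \eqref{cell} and (ii)}\\
&\equiv\e\eta B^\e\nabla^2q&&\text{by (i)}\\
&\equiv\e\eta\hat B\nabla^2q&&\text{by (iii)}\\
&\equiv\hat A\nabla(\e\eta v)+\dv(\e\eta\omega)&&\text{by Lemma \ref{lem-hodge} and (i)}\\
&\equiv A^\e\nabla(\e\eta v)&&\text{by (iii) and \eqref{skew}}\\
&\equiv0&&\text{by (ii).}
\end{align*}
Thus $\cN(u_\e-u_0)\le C\e$.
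\end{proof}

\end{document}
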